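\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\sO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Des}{Des}

\title{Flat Elliptic Deformations of Symmetric Powers\\ of Rational Surfaces}
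\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rains used elliptic double affine Hecke algebras to deform the $n$th symmetric power of a rational surface with a smooth anticanonical curve. He proved flatness in each degree outside a locus of codimension $\ge 2$, and conjectured that this locus is empty. We prove the conjecture, over $\Z$, and determine exactly which $\Hom$ sheaves are acyclic for all $n$ and all parameters. For the projective plane, we deduce that every choice of parameters gives a Noetherian domain with the expected Hilbert series.
\end{abstract}

\noindent\emph{Key words:} elliptic curves; difference operators; noncommutative deformations

\tableofcontents

\section{Introduction}

Etingof asked for noncommutative deformations of the symmetric powers of the complement of a smooth plane cubic. In response, Rains \cite{R} treated any rational surface $X$ with a smooth anticanonical curve $E$. He attached to it a category $\cS^{(n)}$ of elliptic difference operators in $n$ variables, depending on two further points $q,t\in E$. The objects are the divisor classes
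\[
v=ds+d'f-r_1e_1-\cdots-r_me_m
\]
on a blowup of $\P^1\times\P^1$, and the morphisms form vector bundles on $\P^n$. The deformation of $\Sym^n(X)$ is the category $\Gamma\cS^{(n)}$ of direct images of these bundles on the parameter space.

The Hecke algebra shows that the bundles form a flat family, but flatness of their global sections requires a vanishing theorem. By symmetry, the essential case is
\[
d'\ge d\ge r_1+r_2,\qquad r_1\ge\cdots\ge r_m\ge0,\qquad 2d+2d'>r_1+\cdots+r_m.
\]
For $n=1$, vanishing was proved in \cite{R1}. For general $n$, it is known when in addition $d'\ge d/2+r_1$ \cite[Proposition~7.25]{R}. Otherwise it is known outside a locus of codimension $\ge2$ \cite[Proposition~7.26]{R}, which is conjectured there to be empty. The main flatness theorem \cite[Theorem~8.6]{R} inherits this exception.

The exception affects precisely the case Etingof asked about, since the line bundles on $\P^2$ have $d=d'=r_1$. On a given curve it allows finitely many bad pairs $(q,t)$ in each degree, so countably many in all. Over $\overline{\mathbb F}_p$, these could be all pairs with $t\ne0,q$. The other nearby constructions do not cover this case: the deformations in \cite{NS} are commutative, and those in \cite{EGO} concern surfaces with a singular curve at infinity.

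We show that there are no exceptions. For every $n$ and every degree, $\Gamma\cS^{(n)}$ is flat over the whole parameter space, and each fiber is faithfully represented by difference operators (Corollary~\ref{cor:flat}). We also find the optimal range for vanishing (Theorem~\ref{thm:main}). If $d\ge\max(1,r_1+r_2)$ and $r_1\ge\cdots\ge r_m\ge0$, then $\cS^{(n)}(0,v)$ is acyclic for all $n$ and all parameters if and only if
\[
2d+2d'-r_1-\cdots-r_m\ge1,\qquad d'-d\ge-1,\qquad d+2d'-r_1-\cdots-r_6\ge-1.
\]
There is no restriction on the characteristic.

The difficulty lies in blowing down a \emph{section} of the ruling, since blowing down a component of a fiber has no effect on the $\Hom$ sheaves. The Fourier transform of \cite{R} exchanges these two operations, but it is only defined on global sections. Our main task is to extend it to higher cohomology. For this we show that the operators of degree $s$ have no base points, in the sense that their Koszul complex is exact. A nonempty bad locus would have a point over a finite field, so it is enough to do this when $q$ and $t$ are torsion. This use of finite fields goes back to \cite{ATV}, and was proposed in \cite{R} as an approach to the Noetherian property.

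Section~2 states the results of \cite{R} that we use. Section~3 constructs a filtration whose subquotients involve operators in fewer variables, which permits induction on $n$. Section~4 proves a Cohen--Macaulay property for torsion $q$. Section~5 combines these to prove exactness of the Koszul complex, by the method of the acyclicity lemma of \cite{PS}. Section~6 proves the main results. Section~7 returns to the plane, computes the associated graded algebra, and proves the Noetherian property.

Several questions from \cite{R} are not treated here. We do not consider the conjectural extension to Hilbert schemes, where the subquotients of Section~3 need no longer be outer tensor products, nor singular anticanonical curves. Also, outside the range of Theorem~\ref{thm:main} the cohomology of individual fibers can jump, and we do not determine where it does.

\section{The spherical categories}

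Let $E$ be the family of smooth Weierstrass curves over $\Z$. Let $P$ be its $(m+3)$rd fiber power, with coordinates $c,x_1,\dots,x_m,q/2,t$, and put $\eta'=2c$. The scheme $P$ is regular, of finite type over $\Z$, and faithfully flat over the parameter stack of \cite{R}. Our statements are local on $P$, so we ignore line bundles pulled back from $P$. A \emph{fiber} is a geometric fiber over $P$, and $\Bbbk$ denotes its ground field.

As in \cite[Section~2]{R}, line bundles on powers of $E$ are labelled by quadratic polynomials, their polarizations. Products and translates are identified by the canonical isomorphisms of \cite[Theorem~2.4]{R}. The section $\vt(z)$ has divisor $[0]$ and polarization $z^2/2$, and $\vt(z;q)_N=\prod_{0\le j<N}\vt(z+jq)$. Put
\[
\Theta_\beta(\zeta)=\frac{\vt(u)\,\vt(u+\beta+\zeta)}{\vt(u+\zeta)\,\vt(u+\beta)}.
\]
Its restriction to $\zeta=0$ is independent of $u$ \cite[Proposition~2.12]{R}, and therefore multiplicative in $\beta$.

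Let $W$ be the group of signed permutations of $z_1,\dots,z_n$, so that $E^n/W\cong\P^n$. Its root system $\Phi$ consists of the long roots $\pm2z_i$ and the set $\Phi_0$ of short roots $\pm z_i\pm z_j$. We write $T^k$ for the shift $z\mapsto z+qk$, and $W_k$ for the stabilizer of $k$. We put $\omega_j=(1^j,0^{n-j})$.

The lattice of objects has intersection form given by $s\cdot f=1$ and $e_j^2=-1$, other products of basis vectors being $0$. Put $C=2s+2f-e_1-\cdots-e_m$. For $v=ds+d'f-\sum r_je_j$, put
\[
b(v)=c+(1+d-d')q/2,\qquad \beta(v)=2b(v)+(n-1)t,\qquad \rho_j(v)=r_j-d/2.
\]

When we discuss a $\Hom$ sheaf $\cS(v,w)=\cS^{(n)}_{\eta',x_1,\dots,x_m;q,t}(v,w)$, the letters $d,d',r_j$ refer to $w-v$. We view it as a sheaf on $\P^n$ by left multiplication, so $\cS(v,w+f)=\cS(v,w)(1)$. It is $0$ for $d<0$, and a line bundle for $d=0$. In general, its local sections are the $W$-invariant operators
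\[
D=\sum_k a_kT^k,\qquad k_i\in\{-d/2,1-d/2,\dots,d/2\},
\]
that satisfy the three conditions below. Here $a_k$ is a meromorphic section of $\cZ_k=\boxtimes_i\cZ_{k_i}$, where $\cZ_\kappa$ has polarization $(d'-d)z^2+2\kappa\beta(v)z$. We set $a_k=0$ outside the indicated cube.
\begin{enumerate}
\item[(S1)] For $\alpha\in\Phi$ and $N>0$, let $\zeta=\alpha(z)+(\alpha(k)+N)q$. Then $a_k$ has at most simple poles along the divisors $\zeta=0$, and no other poles. Moreover,
$a_{k+N\alpha^\vee}+\Theta_{\beta(v)}(\zeta)^{N|\alpha^\vee|^2}a_k$
is regular along $\zeta=0$.
\item[(S2)] $a_k$ vanishes on $t+\alpha(z)+jq=0$ for $\alpha\in\Phi_0$ and $0\le j<\alpha(k)$.
\item[(S3)] For each sign, $a_k$ vanishes on $\pm z_i=x_j-(\ell+1/2)q$ for all $\ell\in\rho_j(w)+\Z$ with $\pm k_i+\rho_j(v)\le\ell<\rho_j(w)$.
\end{enumerate}
See \cite[Definition~7.5]{R} and the residue conditions preceding it. The conditions are imposed on the family over $P$, and fibers are obtained by base change. Translating both objects only shifts the parameters by multiples of $q/2$. Translating both by $C$ changes nothing, and $1\in\Gamma\cS(w,w+C)$. For $n=0$ we set $\cS^{(0)}(v,w)=\sO_P$ for all $v,w$.

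For dominant $\lambda$, put
\begin{equation}\label{eq:Delta}
\Delta_\lambda=\frac{\prod_{\alpha\in\Phi_0^+}\vt(t+\alpha(z);q)_{\alpha(\lambda)}}{\prod_{\alpha\in\Phi^+}\vt(\alpha(z);q)_{\alpha(\lambda)}}.
\end{equation}
For $\kappa\ge0$, define a line bundle $L_\kappa=L_\kappa(v,w)$ on $E$ as follows. Take $\cZ_\kappa$ for $n=1$, tensor with the bundle of $\vt(2z;q)_{2\kappa}$, and impose the zeros (S3). This bundle is independent of $t$. If $d\ge1$ and $0\le r_j\le d$ for all $j$, then $\deg L_{d/2}=(w-v)\cdot C$.

\begin{prop}[{\cite[Corollary~7.13 and the discussion after Proposition~7.18]{R}}]\label{prop:bruhat}
The sheaf $\cS(v,w)$ is locally free, and each fiber injects into the meromorphic difference operators. Let $\cS[I]$ be the subsheaf supported on the orbits of an order ideal $I$ of dominant weights in the cube. If $\lambda$ is maximal in $I$, then $D\mapsto a_\lambda/\Delta_\lambda$ identifies $\cS[I]/\cS[I\setminus\{\lambda\}]$ with the direct image of the descent of $\boxtimes_iL_{\lambda_i}$ to $E^n/W_\lambda$.
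\end{prop}

We call $(a_\lambda/\Delta_\lambda)T^\lambda$ the \emph{leading term}. Leading terms multiply, because $\Delta_{\lambda+\mu}(z)=\Delta_\lambda(z)\Delta_\mu(z+q\lambda)$.

We will also use the following observation.
\begin{enumerate}
\item[$(*)$] On a fiber, an invariant operator supported in the cube is a section of $\cS(v,w)$ as soon as each $a_k$ is regular and vanishes on the sum of the divisors in (S2) and (S3).
\end{enumerate}
Indeed, such operators supported on one orbit $W\lambda$ are the sections of a line bundle on $E^n/W_\lambda$, so they extend locally to the family.

Next, there are elementary isomorphisms between the sheaves $\cS(0,v)$ \cite[Propositions~7.9 and~7.10]{R}.
\begin{enumerate}
\item[(E1)] If $r_j\le0$, we may replace $r_j$ by $0$ and omit $x_j$.
\item[(E2)] If $r_j\ge d$, then $\cS(0,v+f-e_j)\cong\cS(0,v)$.
\item[(E3)] If $m=1$ and $r_1=d$, then $\cS(0,v)$ is isomorphic to the sheaf $\cS'^{(n)}_{x_0;q,t}(0,ds+d'f)$ attached to the surface $F_1$, where $x_0=\eta'-x_1$. In particular, it depends on $\eta'$ and $x_1$ only through $x_0$.
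\end{enumerate}
Using (E1), (E2) and the action of $W(D_m)$ on objects and parameters, we can bring any $v$ with $d\ge0$ to the form
\begin{equation}\label{eq:chamber}
d\ge r_1+r_2,\qquad r_1\ge r_2\ge\cdots\ge r_m\ge0
\end{equation}
without changing $d$. Here and below, $r_j=0$ for $j>m$.

Finally, let $V=\Gamma(\P^n;\sO(1))=\Gamma\cS(v,v+f)$. For $g\in V$, define $\phi(g)\in\Gamma\cS(v,v+s)$ by
\begin{equation}\label{eq:phi}
\phi(g)=\sum_{\sigma\in\{\pm1\}^n}g\big(b(v)+\sigma_1z_1,\dots,b(v)+\sigma_nz_n\big)\,\Delta_{\omega_n/2}(\sigma z)\,T^{\sigma/2}.
\end{equation}
The products $g=\prod_i\vt(z_i+u)\vt(z_i-u)$ span $V$, and for these $\phi(g)$ is the operator $D_q^{(n)}(b(v)\pm u;t)$ of \cite[Lemma~8.8]{R}.

\begin{prop}[{\cite[Proposition~7.18 and Section~8]{R}}]\label{prop:sym}
Locally on $P$, there are the following isomorphisms.
\begin{enumerate}
\item[(a)] The Fourier transform $\Gamma\cS(v,w)\cong\Gamma\hat\cS(\hat v,\hat w)$ is an isomorphism of categories. Here $\hat\cS$ has parameters $-c,x_j-c,q,t$, and $v\mapsto\hat v$ exchanges $s$ and $f$. The transform exchanges $g$ and $\phi(g)$, and preserves the property that fibers inject into difference operators.
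\item[(b)] The Selberg adjoint is a contravariant isomorphism of sheaf categories. It negates $c$, the $x_j$ and the objects, and takes $g$ to $g$ and $\phi(g)$ to $\phi(g)$.
\end{enumerate}
\end{prop}

By (a), we have $\phi(g)\phi(g')=\phi(g')\phi(g)$. The adjoint exchanges the left and right module structures. These give the same cohomology, since $\cS(v,w)$ is a sheaf on $\P^n\times\P^n$ whose support is finite over both factors.

\section{Restriction to the anticanonical curve}

For $d\ge1$, let $F_p\subset\cS(v,w)$ consist of the operators supported on weights with at most $p$ entries of absolute value $d/2$. These weights form an order ideal. We have $F_0=\cS(v,w-C)$ and $F_n=\cS(v,w)$. For a line bundle $L$ on $E$, let $\Sym^p(L)$ be the descent of $L^{\boxtimes p}$ to $\Sym^p(E)$.

\begin{prop}\label{prop:boundary}
Let $L=L_{d/2}(v,w)$. For $1\le p\le n$, the quotient $F_p/F_{p-1}$ is the direct image of
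\[
\Sym^p(L)\boxtimes\cS^{(n-p)}(v,w-C)
\]
under the finite map $\Sym^p(E)\times\P^{n-p}\to\P^n$. Here $\cS^{(n-p)}$ has the same parameters as $\cS^{(n)}$.
\end{prop}

\begin{proof}
Let $\Psi$ consist of the roots $z_i+z_j$ with $i\le j\le p$ and the roots $z_i\pm z_j$ with $i\le p<j$. Consider the weights $k=((d/2)^p,\mu)$ with all $|\mu_j|<d/2$. Define $\Delta_k^\Psi$ by restricting both products in \eqref{eq:Delta} to $\Psi$. For $D\in F_p$, put
\[
\res_p(D)=\sum_\mu\big(a_k/\Delta_k^\Psi\big)T^k.
\]
The kernel of $\res_p$ is $F_{p-1}$. Its values are invariant under permutations of the first $p$ variables and signed permutations of the others. We check that they lie in the stated sheaf.

The short roots contribute
\[
d(n-1)t\sum_{i\le p}z_i+2pt\sum_{j>p}k_jz_j
\]
to the polarization of $\Delta_k^\Psi$. Division by $\Delta_k^\Psi$ thus replaces $\beta(v)$ by its value for one variable in each of the first $p$ factors. In the other factors, it replaces $\beta(v)$ by its value $\beta(v)-pt$ for $n-p$ variables.

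Let $\alpha$ be a positive root involving one of the first $p$ variables. Then $k+N\alpha^\vee$ lies in the cube exactly when $-\alpha(k)\le N\le0$. By (S1), the poles of $a_k$ involving these variables are therefore bounded by the denominator of $\Delta_k^\Psi$. The zeros (S2) involving these variables form its numerator, and their zeros (S3) are built into $L$. In the remaining variables, (S2) and (S3) are the required conditions.

It remains to check the residue condition for a root $\alpha=\xi+\xi'$, where $\xi,\xi'$ are signed variables of index $>p$, equal if $\alpha$ is long. Let $\kappa,\kappa'$ be the corresponding signed entries of $k$, and let $k'=k+N\alpha^\vee$. If $|k'_j|\ge d/2$ for some $j>p$, then $a_{k'}=0$ and $a_k$ has no pole along $\zeta=0$, as required. Otherwise, passing from $k$ to $k'$ multiplies the denominator of $\Delta^\Psi_k$ by
\[
\prod_{i\le p}\frac{\vt(z_i+\xi+(d/2+\kappa)q;q)_N}{\vt(z_i-\xi'+(d/2-\kappa'-N)q;q)_N},
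\]
and, if $\alpha$ is short, also by the same product with $\xi$ and $\xi'$ exchanged. The two arguments differ by $\zeta$. The numerator changes in the same way, with the arguments shifted by $t$. Hence $\Delta_{k'}^\Psi/\Delta_k^\Psi$ is a product of $pN|\alpha^\vee|^2$ factors $\Theta_t(\zeta)$, for various values of $u$. So (S1) for $\beta(v)$ becomes (S1) for $\beta(v)-pt$.

For surjectivity, filter both sides by a total order on dominant $\mu$ that refines dominance. Since $\Delta_k=\Delta_k^\Psi\Delta_\mu$, Proposition~\ref{prop:bruhat} shows that $\res_p$ is an isomorphism on each subquotient.
\end{proof}

All these sheaves are flat over $P$, so the proposition also holds on fibers. Call $v$ \emph{universally acyclic} if every fiber of $\cS^{(n)}(0,v)$ has vanishing higher cohomology, for every $n$. For instance, $d'f$ is universally acyclic exactly when $d'\ge-1$.

\begin{cor}\label{cor:addC}
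Suppose that $d\ge1$, that $0\le r_j\le d$ for all $j$, and that $v\cdot C>0$. If $v-C$ is universally acyclic, then so is $v$.
\end{cor}

\begin{proof}
The bundle $L$ has positive degree, so $\Sym^p(L)$ is acyclic in any characteristic \cite[Lemma~7.21]{R}. Apply the K\"unneth formula to each $F_p/F_{p-1}$.
\end{proof}

\begin{cor}\label{cor:euler}
If $d\ge-1$ and $0\le r_j\le d+1$ for all $j$, then the fibers of $\cS^{(n)}(v,w)$ have Euler characteristic $\binom{\chi+n-1}{n}$, where $\chi=(d+1)(d'+1)-\sum_jr_j(r_j+1)/2$.
\end{cor}

\begin{proof}
The claim is that the generating function over $n$ is $(1-X)^{-\chi}$. This is clear for $d\le0$. It is compatible with (E2), so we may assume $r_j\le d$. We have $\chi(\Sym^p(L))=\binom{\deg L+p-1}{p}$ in positive degree, and in every degree since both sides are polynomial. The claim now follows from Proposition~\ref{prop:boundary} and (E1), by induction on $d$.
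\end{proof}

\section{Depth for torsion $q$}

Fix a fiber on which $q$ has finite order $l$, and put
\[
\cB(v,w)=\bigcup_N\cS(v,w+NC).
\]
We push these sheaves forward along the finite flat map $\P^n\to Y:=(E/\langle q\rangle)^n/W$. Functions on $Y$ commute with integer shifts. Thus $\cB(w,w)$ is a sheaf of $\sO_Y$-algebras, and $\cB(v,w)$ is a left module over it. Fix a closed point $o\in Y$, with local ring $O$, and let $R$ be the semilocal ring of $E^n$ over $o$. It is free over both $O$ and $R^W$.

We first need a version of the Schubert basis, as in \cite{D}, that does not rely on braid relations. For $\pi\in W$, let $\Des(\pi)$ be its set of left descents.

\begin{lem}\label{lem:schubert}
The right $R$-module $\End_{R^W}(R)$ has a basis $(\partial_\pi)_{\pi\in W}$ with the following property. For each set $J$ of simple reflections, the submodule $\Hom_{R^W}(R,R^{W_J})$ is spanned by the $\partial_\pi$ with $J\subset\Des(\pi)$.
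\end{lem}

\begin{proof}
By \cite[Lemma~4.16]{R}, $\End_{R^W}(R)$ is filtered by Bruhat order. The subquotient at $\pi$ consists of the coefficients whose poles are bounded by the sum of the fixed divisors of the reflections $r$ with $r\pi<\pi$.

Let $\delta_J\in R$ cut out the sum of the fixed divisors of the reflections in $W_J$. The operator $\mathrm{tr}_J=(\sum_{\pi\in W_J}\pi)\delta_J^{-1}$ maps $R$ into $R^{W_J}$. This can be checked in codimension $1$, where it is the rank $1$ case \cite[Remark~4.13]{R}.

Put $\partial_1=1$. For $\pi\ne1$, let $J=\Des(\pi)$ and write $\pi=\pi_J\pi'$, with $\pi_J$ the longest element of $W_J$. Put $\partial_\pi=\mathrm{tr}_J\,\partial_{\pi'}$. The lengths of $\pi_J$ and $\pi'$ add, so $\partial_\pi$ is supported on elements $\le\pi$ and generates the subquotient at $\pi$. Hence the $\partial_\pi$ form a basis.

Those with $J\subset\Des(\pi)$ span a direct summand of rank $|W/W_J|$. It is contained in $\Hom_{R^W}(R,R^{W_J})$, which has the same rank, so the two are equal.
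\end{proof}

\begin{prop}\label{prop:depth}
Suppose $m=0$, and let $A=\cB(w,w)_o$ and $B=\cB(v,w)_o$. Let $H$ be a left $A$-module that is finitely generated and torsion over $O$. Then $\Ext^i_A(H,B)=0$ for $i\le n$.
\end{prop}

\begin{proof}
Filter $A$ and $B$ by the height $\sum_i(n+1-i)\lambda_i$ of dominant weights. This is strictly increasing for dominance order, so the associated graded objects are the direct sums of the spaces of leading terms. (Compare the degeneration of Coulomb branches in \cite[Section~6]{BFN}.)

The weights of $B$ have entries in $\kappa+\Z$, where $\kappa\in\{0,1/2\}$. Near the finitely many coordinates of the points over $o$, choose generators $\tau$ of $L_1(w,w)T$ and $\epsilon$ of $L_\kappa(v,w)T^\kappa$. If $\kappa=0$, take $\epsilon$ even. Since $m=0$, the product $\tau^j\epsilon$ generates $L_{j+\kappa}(v,w)T^{j+\kappa}$. Write $\tau_i,\epsilon_i$ for the copies in the $i$th variable. Proposition~\ref{prop:bruhat} gives
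\[
\gr A=\bigoplus_\mu R^{W_\mu}\tau^\mu,\qquad
\gr B=\bigoplus_\mu R^{W_{\mu+\kappa\omega_n}}\tau^\mu\epsilon_1\cdots\epsilon_n,
\]
where $\mu$ runs over partitions with at most $n$ parts. The $\tau_i$ commute with each other, and $\tau_i^l$ commutes with $R$. So the elements $u_j=\tau^{l\omega_j}$, $1\le j\le n$, are central in $\gr A$.

We claim that $\gr B$ is finitely generated and projective over $O[u_1,\dots,u_n]$. The module $\Hom_{R^W}(R,\gr B)$ is a direct sum of $|W|$ copies of $\gr B$. By Lemma~\ref{lem:schubert}, it is also isomorphic to
\[
\bigoplus_{\pi\in W}\partial_\pi R\otimes_\Bbbk\big\langle\tau^\mu:W_{\mu+\kappa\omega_n}\subset W_{\Des(\pi)}\big\rangle.
\]
Write $\mu=\sum_jb_j\omega_j$. The condition on $\mu$ says that $b_j\ge1$ for $j$ in a set depending only on $\pi$ and $\kappa$. Each span is therefore free of finite rank over $\Bbbk[u_1,\dots,u_n]$, which proves the claim. Taking $v=w$ shows that $\gr A$ is Noetherian.

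Give $H$ the filtration concentrated in degree $0$. Then $\gr H$ is killed by $u_1,\dots,u_n$ and by some nonzero $u_0\in O$. These $n+1$ elements are central. By the claim, each acts injectively on the quotient of $\gr B$ by the preceding ones. The long exact sequences for $\Ext$ then give
\[
\Ext^i_{\gr A}(\gr H,\gr B)=0,\qquad i\le n.
\]

Lift a resolution of $\gr H$ by finitely generated graded free modules to a filtered free resolution of $H$; see \cite[Section~7.6]{MR}. Applying $\Hom_A(-,B)$ gives a complex whose terms have exhaustive filtrations, bounded below. Its associated graded is exact in degrees $\le n$, and so the complex is too.
\end{proof}

\section{The Koszul complex of the second ruling}

Right multiplication by the operators $\phi(g)$ makes $\bigoplus_{j\ge0}\cS(v-js,w)$ a sheaf of graded modules over the symmetric algebra of $V$. Let $\cK(v,w)=\cK^{(n)}(v,w)$ be the resulting Koszul complex
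\[
0\to\cS(v,w)\to\cS(v-s,w)\otimes V^*\to\cdots\to\cS(v-(n+1)s,w)\otimes\wedge^{n+1}V^*\to0.
\]
It is a complex of vector bundles on $\P^n$, in degrees $0,\dots,n+1$. This section proves the following.

\begin{thm}\label{thm:koszul}
Let $m\le1$. Consider a fiber on which $q$ and $t$ are torsion, while $\eta'$ and (if $m=1$) $x_1$ are not. If $d\ge-1$ and $r_1\le d+1$, then $\cK(v,w)$ is exact.
\end{thm}

\begin{rem}
Some condition on $\eta'$ is necessary. For $n=1$ and $q=\eta'=0$, the surface is $F_2$, and the pencil $|s|$ has a fixed component.
\end{rem}

We use induction on $n$. For $n=0$, the complex is the identity map of $\Bbbk$. In the rest of this section, we keep the hypotheses of the theorem and assume that it holds for fewer variables.

\begin{lem}\label{lem:stable}
The inclusion $\cK(v,w)\subset\cK(v,w+C)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The $j$th term of $\cK(v,w+C)$ has order $d_j=d+2+j\ge1$, so carries the filtration $F_\bullet$. In a product of operators, an extreme entry of a weight can only arise as a sum of two extreme entries. Thus the differential preserves $F_p$, and it suffices to show that $F_p/F_{p-1}$ is exact for $p\ge1$. By Proposition~\ref{prop:boundary}, we may check this locally on $\Sym^p(E)\times\P^{n-p}$.

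We have $\Delta^\Psi_{k+k'}(z)=\Delta^\Psi_k(z)\Delta^\Psi_{k'}(z+qk)$. By \eqref{eq:phi}, the map $\res_p$ therefore turns right multiplication by $\phi(g)$ into right multiplication by the $(n-p)$-variable operator $\phi(\bar g)$. Here
\[
\bar g=g(z_1+b',\dots,z_p+b',\,\cdot\,),\qquad b'=b(v-(j+1)s)+d_jq/2,
\]
and we omit the fixed shift in the first $p$ variables. The point $b'$ is independent of $j$. Since $r_1+1\le d_j$, the zeros (S3) built into $L_{d_j/2}$ are also independent of $j$. Consecutive bundles $\Sym^p(L_{d_j/2})$ thus differ exactly by the bundle in which $\bar g$ takes its values.

At each point of $\Sym^p(E)$, the map $g\mapsto\bar g$ restricts linear forms on $\P^n$ to a linear subspace $\P^{n-p}$, so is surjective. Locally, we may therefore choose a basis of $V\otimes\sO$ in which $p$ elements map to $0$ and the rest map to a fixed basis of $\Gamma(\P^{n-p};\sO(1))$. The complex becomes a direct sum of shifts of pullbacks of $\cK^{(n-p)}(v-is,w)$, for $0\le i\le p$. These are exact by induction.
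\end{proof}

Thus $\cK(v,w)$ is quasi-isomorphic to $\cK_\infty(v,w):=\bigcup_N\cK(v,w+NC)$, a complex of left $\cB(w,w)$-modules. In particular, its cohomology sheaves are coherent and are $\cB(w,w)$-modules.

\begin{lem}\label{lem:torsion}
If $m=0$, then any $\cB(w,w)$-module $H$ that is coherent on $Y$ is a torsion sheaf.
\end{lem}

\begin{proof}
Let $\Sigma$ be the finite group generated by $q/2$ and $t$. Let $U\subset E^n$ be the open set on which no root takes a value in $\Sigma$. The group $W$ acts freely on $U$. By $(*)$, the restriction of $\cB(w,w)$ to the image of $U$ contains the invariants of the $\sO_U$-algebra $\bigoplus_{k\in l\Z^n}\cZ_kT^k$. By Galois descent, this algebra acts on the pullback $H_U$ of $H$ from $U/W$. In particular,
\[
z_1^*\cZ_l\otimes H_U\cong H_U.
\]

Suppose $H$ is not torsion. Fix torsion values of $z_2,\dots,z_n$ such that the corresponding copy of $E$ meets $U$. The intersection is $E$ minus finitely many torsion points. The restriction of $H_U$ to this curve, modulo torsion, is a vector bundle of some rank $N>0$. Taking determinants shows that $\cZ_l^N$ is trivial on the curve.

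The degree $0$ bundle $\cZ_l^N$ on $E$ is then represented by a divisor supported on torsion points, so has finite order. But its class is $\pm2Nl\beta(w)$, which has infinite order because $\eta'$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:koszul} for $m=0$]
Localize at a closed point $o\in Y$, and write $B^\bullet=\cK_\infty(v,w)_o$. Suppose its first nonzero cohomology module $H$ lies in degree $i\le n$. In the derived category of $A$-modules,
\[
\Hom(H,B^\bullet[i])=\Hom_A(H,H)\ne0.
\]
This group is built from subquotients of $\Ext^{i-j}_A(H,B^j)$, $j\ge0$. These vanish by Lemma~\ref{lem:torsion} and Proposition~\ref{prop:depth}, a contradiction.

So $\cK(v,w)$ has cohomology only in degree $n+1$. By Corollary~\ref{cor:euler}, the Hilbert polynomial of this last sheaf is
\[
N\mapsto\sum_{j=0}^{n+1}(-1)^{n+1-j}\binom{n+1}{j}\binom{(d+j+1)(d'+N+1)+n-1}{n}.
\]
This is the $(n+1)$st difference of a polynomial of degree $\le n$ in $j$, so is $0$. Hence the sheaf is $0$.
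\end{proof}

For $m=1$, we show that the coefficient of $e_1$ can be changed locally by a shift operator. This is analogous to the isomorphisms between objects of Webster's extended Coulomb branch category \cite{W}. Let $\hat O$ be the completion of $O$.

\begin{lem}\label{lem:local}
If $m=1$, then for every $w$, some element of $\cB(w,w-e_1)\otimes\hat O$ has an inverse in $\cB(w-e_1,w)\otimes\hat O$.
\end{lem}

\begin{proof}
After completion, the coefficients of an operator may be specified independently at the different points over $o$. With $\Sigma$ as above, the sets $x_1+\Sigma$ and $-x_1+\Sigma$ are disjoint, since $x_1$ is not torsion. Define a univariate operator $\tau$ as follows. Near $x_1+\Sigma$, it is $\gamma T$, where $\gamma$ generates $\cZ_1$. Near $-x_1+\Sigma$, it is the reflection of this operator. Near all other points, it is $1$.

The product $\tau_1\cdots\tau_n$ is $W$-invariant and invertible. At a point $z$ over $o$, it has a single term, with regular coefficient. The weight $k$ of this term has $k_i=\pm1$ if $\pm z_i\in x_1+\Sigma$, and $k_i=0$ otherwise.

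If $\alpha(z)\in\Sigma$, then $\alpha(k)=0$. So no divisor in (S2) for this weight passes through $z$. A divisor in (S3) can pass through $z$ only if $\pm k_i=1$ for the relevant sign. In that case the range of $\ell$ is empty, since $\rho_1(w-e_1)=\rho_1(w)+1$. By $(*)$, the operator lies in $\cB(w,w-e_1)\otimes\hat O$. The same check applies to its inverse, which has weight $-k$ at $z$, with the two values of $\rho_1$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:koszul} for $m=1$]
Left multiplication commutes with the Koszul differential. By Lemma~\ref{lem:local}, the complexes $\cK_\infty(v,w)$ and $\cK_\infty(v,w+r_1e_1)$ thus become isomorphic after tensoring with $\hat O$, for any $o$. The complex $\cK(v,w+r_1e_1)$ is a complex for $m=0$ by (E1), so is exact. Applying Lemma~\ref{lem:stable} to both complexes shows that $\cK(v,w)$ is exact.
\end{proof}

\section{Acyclicity and flatness}

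We can now extend the Fourier transform to the higher direct images $R^i\Gamma$ on $P$.

\begin{prop}\label{prop:fourier}
Let $m=1$. Let $\xi\in P$ be a point at which $q$ and $t$ are torsion, while $c$, $x_1$ and $x_1-c$ are not. If $\min(d,d')\ge\max(-1,r_1-1)$, then for every $i$,
\[
R^i\Gamma\cS(0,v)_\xi\cong R^i\Gamma\hat\cS(0,\hat v)_\xi.
\]
\end{prop}

\begin{proof}
Work over the local ring $\Lambda$ at $\xi$, and choose a basis $g_0,\dots,g_n$ of $V$. For $j\ge0$, the complex $\cK(-js,v)$ is a bounded complex of vector bundles on $\P^n_\Lambda$. It is exact on the closed fiber by Theorem~\ref{thm:koszul}, and is therefore exact.

Let $G=\bigoplus_{j\ge0}\cS(-js,v)$. Locally on $\P^n$, this exactness says that $\Ext^*_{\Lambda[g]}(\Lambda,G)$ vanishes in internal degrees $\ge0$. The module $\Lambda[g]/(g_0^N,\dots,g_n^N)$ has a finite filtration by copies of $\Lambda$ in degrees $\ge0$. Hence the Koszul complex on the $\phi(g_i)^N$ that starts at $\cS(0,v)$ is exact as well.

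For $M,N\ge1$, form the double complex with terms
\[
\cS\big({-}N|J|s,\;v+M|I|f\big),\qquad \varnothing\ne I,J\subset\{0,\dots,n\},
\]
in bidegree $(|I|-1,|J|-1)$. Its differentials are the Koszul differentials for left multiplication by the $g_i^M$ and right multiplication by the $\phi(g_i)^N$. For fixed $J$, we get a resolution of $\cS(-N|J|s,v)$, since the $g_i^M$ have no common zero. By the previous paragraph, the total complex is then a resolution of $\cS(0,v)$.

Let $K_{M,N}$ be the complex of global sections of this resolution. These complexes form a direct system, under left multiplication by $\prod_{i\in I}g_i$ and right multiplication by $\prod_{i\in J}\phi(g_i)$. There are compatible maps $H^i(K_{M,N})\to R^i\Gamma\cS(0,v)_\xi$. By Serre vanishing, they are isomorphisms when $M$ is large relative to $N$. Such pairs are cofinal, so
\begin{equation}\label{eq:limit}
R^i\Gamma\cS(0,v)_\xi\cong\varinjlim_{M,N}H^i(K_{M,N}).
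\end{equation}

The right side involves only the category of global sections. Apply the Fourier transform and then the Selberg adjoint. We arrive at the category $\cS^\dagger$ with parameters $c,c-x_1,q,t$, and the terms become
\[
\Gamma\cS^\dagger\big({-}\hat v-M|I|s,\;N|J|f\big).
\]
This is the direct system attached in the same way to $\cS^\dagger(-\hat v,0)$, with $M$ and $N$ exchanged. Theorem~\ref{thm:koszul} applies to that sheaf too, so the limit in \eqref{eq:limit} is also $R^i\Gamma\cS^\dagger(-\hat v,0)_\xi$. The adjoint identifies this with $R^i\Gamma\hat\cS(0,\hat v)_\xi$.
\end{proof}

Let $h=s+f-e_1$, the class of a line in $\P^2$. The next lemma blows down the section $s-e_1$. The hypotheses of Proposition~\ref{prop:fourier} cause no loss, because (E3) leaves one parameter free.

\begin{lem}\label{lem:blowdown}
Let $j\ge0$. If $jh$ is universally acyclic, then so is $jh+s-e_1$.
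\end{lem}

\begin{proof}
Let $v=jh+s-e_1$, so that $(d,d',r_1)=(j+1,j,j+1)$. Then $\hat v=jh+f-e_1$ is universally acyclic by (E2). Hence $R^i\Gamma\hat\cS(0,\hat v)=0$ for $i>0$.

The set of points of $P$ at which the fiber of $\cS(0,v)$ is not acyclic is closed. If it is nonempty, it contains a point $(E,c,x_1,q/2,t)$ over a finite field, and all coordinates of this point are torsion. Let $u$ be the generic point of this curve $E$. Let $\xi\in P$ be the point with coordinates
\[
(c+u,\;x_1+2u,\;q/2,\;t).
\]
The value of $x_0=2c-x_1$ is unchanged, so by (E3) the fiber at $\xi$ is not acyclic either.

However, $\xi$ satisfies the hypotheses of Proposition~\ref{prop:fourier}. Thus $R^i\Gamma\cS(0,v)_\xi=0$ for all $i>0$. By cohomology and base change, the fiber at $\xi$ is acyclic, a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Let $v=ds+d'f-r_1e_1-\cdots-r_me_m$ satisfy \eqref{eq:chamber}, with $d\ge1$. The following are equivalent.
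\begin{enumerate}
\item[(a)] For every $n$, every fiber of $\cS^{(n)}_{\eta',x_1,\dots,x_m;q,t}(0,v)$ is acyclic.
\item[(b)] Every fiber of $\cS^{(1)}_{\eta',x_1,\dots,x_m;q,t}(0,v)$ is acyclic.
\item[(c)] $v\cdot C\ge1$, \ $d'-d\ge-1$, \ and \ $d+2d'-r_1-\cdots-r_6\ge-1$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:chamber}, we have $r_1+\cdots+r_6\le3d$. So, given the second inequality in (c), the third fails exactly when
\begin{equation}\label{eq:bad}
d'=d-1,\qquad r_1=\cdots=r_6=d/2.
\end{equation}

We prove that (c) implies (a) by induction on $d$, for all $m$ at once. Suppose first that $r_1=d$. Then $r_2=0$, and we may take $m=1$. If $d'=d-1$, then $v=(d-1)h+s-e_1$. The class $(d-1)h$ is $0$ or satisfies (c), so Lemma~\ref{lem:blowdown} applies.

In every other case, we show that $v-C$ is universally acyclic and apply Corollary~\ref{cor:addC}. There is nothing to show for $d=1$, so assume $d\ge2$.

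If $r_1=d\le d'$, then (E2) replaces $v-C$ by $(d-2)s+(d'-3)f-(d-2)e_1$. For $d=2$, this is $(d'-3)f$ with $d'-3\ge-1$. For $d\ge3$, it satisfies (c), since its product with $C$ is $d+2d'-8\ge1$.

If $r_1<d$, then (E1) replaces $v-C$ by the class $\tilde v$ with
\[
\tilde d=d-2,\qquad \tilde d'=d'-2,\qquad \tilde r_j=\max(r_j-1,0).
\]
This again satisfies \eqref{eq:chamber} and the second inequality in (c), which settles the case $\tilde d=0$. Suppose $\tilde d\ge1$. If $\tilde v$ had the form \eqref{eq:bad}, so would $v$. Thus the third inequality holds for $\tilde v$, and only the first remains.

If $r_8>0$, then $\tilde v\cdot C\ge v\cdot C\ge1$. If $r_8=0$, write
\[
\tilde v\cdot C=(\tilde d+2\tilde d'-\tilde r_1-\cdots-\tilde r_6)+(\tilde d-\tilde r_7).
\]
The first term is at least $-1$, and the second is at least $\tilde d/2$. So the sum is positive unless the terms are $-1$ and $1$, which forces $(\tilde d,\tilde r_7)=(1,0)$ or $(2,1)$. In the former case the first term is nonnegative. In the latter, $\tilde r_1=\cdots=\tilde r_6=1$ and the first term is even. Hence $\tilde v$ satisfies (c), completing the induction.

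Clearly (a) implies (b), so assume (b). The direct image of $L_{d/2}$ is a quotient of the sheaf $\cS^{(1)}(0,v)$ on $\P^1$, so $L_{d/2}$ is always acyclic. Its class varies with $d\eta'$, so it runs through all line bundles of its degree. That degree $v\cdot C$ must therefore be positive.

The other two inequalities say that $v\cdot\alpha\ge-1$ for $\alpha=s-f$ and $\alpha=2s+f-e_1-\cdots-e_6$. The latter only matters for $m\ge6$. In each case, there is a surface $X$ in the family that contains a smooth rational curve of class $\alpha$. For the first, start with $F_2$. For the second, blow up the six points where a general curve of class $2s+f$ on $\P^1\times\P^1$ meets the anticanonical curve. Take any remaining points to be general on the anticanonical curve.

The class $v$ is nonnegative on the components of the fibers of the ruling, so $\sO_X(v)$ has no higher direct image on $\P^1$. Its direct image is the corresponding fiber of $\cS^{(1)}(0,v)$ at $q=0$; see \cite{R1} and the discussion after \cite[Proposition~7.19]{R}. Thus $H^1(\sO_X(v))=0$. Also $H^2(\sO_X(v-\alpha))=0$ by duality, since $(v-\alpha)\cdot f\ge-1$. Restricting to the curve gives $H^1(\P^1;\sO(v\cdot\alpha))=0$, as required.
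\end{proof}

\begin{rem}
If $d'\ge d$, the last two inequalities in (c) hold automatically. So the exceptional subscheme of \cite[Proposition~7.26]{R} is empty, as conjectured there.
\end{rem}

\begin{cor}\label{cor:flat}
For every $v\in\Z\langle s,f,e_1,\dots,e_m\rangle$, the sheaf $\Gamma\cS^{(n)}_{\eta',x_1,\dots,x_m;q,t}(0,v)$ is locally free on all of $P$, and each of its fibers injects into the meromorphic difference operators. Its rank is $\binom{N+n-1}{n}$, where $N$ is the rank for $n=1$.
\end{cor}

\begin{proof}
We follow the reduction in \cite[Theorem~8.6]{R}, by induction on $d$. The case $d\le0$ is clear, so assume $d\ge1$ and \eqref{eq:chamber}. If $d'<d$, the Fourier transform decreases $d$.

If $d'\ge d$ and $v\cdot C>0$, then Theorem~\ref{thm:main} shows that the direct image is locally free and commutes with base change. Proposition~\ref{prop:bruhat} and Corollary~\ref{cor:euler} give the other two claims.

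If $v\cdot C\le0$, then $L_{d/2}$ has no sections at the generic point of $P$. The sheaves $F_p/F_{p-1}$ then have zero direct image. So $\Gamma\cS(0,v)=\Gamma\cS(0,v-C)$, and again $d$ decreases.
\end{proof}

\section{Symmetric powers of the plane}

By (E3), the deformation of $\Sym^n(\P^2)$ in \cite{R} is the restriction of $\Gamma\cS^{(n)}$ to the objects $\Z h$. Theorem~\ref{thm:main} and Corollary~\ref{cor:euler} give the following.

\begin{cor}
For $d\ge0$, the sheaf $\Gamma\cS'^{(n)}_{x_0;q,t}(0,d(s+f))$ is locally free of rank
\[
\binom{(d+1)(d+2)/2+n-1}{n},
\]
and its formation commutes with arbitrary base change.
\end{cor}

To obtain an algebra, fix any fiber and put $A(i,j)=H^0(\cS(ih,jh))$. For $j\ge0$, the class
\[
(j+3)h-C=jh+(s-e_1)+(f-e_1)
\]
is universally acyclic by Lemma~\ref{lem:blowdown} and (E2), and has the same Euler characteristic as $jh$. In particular, $H^0(\cS(ih,(i+3)h-C))$ is spanned by a single operator $\theta_i\in A(i,i+3)$. Its leading term has weight $\omega_n/2$, and is the $n$th tensor power of the leading term for $n=1$. Difference operators have no zero divisors, so comparing dimensions gives
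\begin{equation}\label{eq:normal}
\theta_jA(i,j)=H^0\big(\cS(ih,(j+3)h-C)\big)=A(i+3,j+3)\theta_i,\qquad i\le j.
\end{equation}

Inside the skew field of fractions of the difference operators, put
\[
U^{(n)}_{\le N}=(\theta_{3N-3}\cdots\theta_3\theta_0)^{-1}A(0,3N),\qquad U^{(n)}=\bigcup_NU^{(n)}_{\le N}.
\]
By \eqref{eq:normal}, this is a filtered algebra; it is the one described in \cite[Section~8]{R}. For $q=t=0$, it is the coordinate ring of $\Sym^n(\P^2\setminus E)$. We take leading terms with respect to lexicographic order, extend them multiplicatively to fractions, and write $\gr U^{(n)}$ for the algebra of leading terms.

\begin{thm}
On every fiber, $B=\gr U^{(1)}$ is the twisted homogeneous coordinate ring of $E$ for a line bundle of degree $9$ and translation by $q$. Moreover,
\[
\gr U^{(n)}\cong Q:=\bigoplus_{\mu_1\ge\cdots\ge\mu_n\ge0}\big(B_{\mu_1}\otimes\cdots\otimes B_{\mu_n}\big)^{S_\mu},
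\]
where $S_\mu\subset S_n$ is the stabilizer of $\mu$, and $U^{(n)}_{\le N}$ corresponds to $\mu_1\le N$. Both $U^{(n)}$ and its Rees algebra $\bigoplus_NU^{(n)}_{\le N}$ are Noetherian domains.
\end{thm}

\begin{proof}
The filtration $F_\bullet$ on $\cS(0,3Nh)$ has acyclic subquotients, so it passes to global sections. For $n=1$, this and \eqref{eq:normal} show that $B_N=H^0(E;\cM_N)T^N$, with $\deg\cM_N=9N$. The $\cM_N$ are globally generated, and $B_NB_{N'}\subset B_{N+N'}$. Comparing degrees gives $\cM_NT^N=(\cM_1T)^N$, which is the first claim.

For general $n$, Proposition~\ref{prop:boundary} and \eqref{eq:normal} identify the leading terms of $U^{(n)}_{\le N}$ that have exactly $p$ parts equal to $N$ with
\[
(B_N^{\otimes p})^{S_p}\otimes\gr U^{(n-p)}_{\le N-1}.
\]
The description of $\gr U^{(n)}$ follows by induction on $N$.

The Rees algebra has associated graded $Q[X]$, and lexicographic order is a well-ordering on these partitions. So it remains to show that $Q$ is Noetherian. We adapt the argument of \cite{AV}; compare \cite{Ch,K} for rings with two gradings. The opposite ring has the same form, so it suffices to show that any graded right ideal $I$ is finitely generated.

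Identify partitions with $\N^n$ through the basis $\omega_j$. For a partition $\mu$ with support $J$ in these coordinates, we have $Q_\mu=H^0(Y_J;\cM_\mu)$. Here $Y_J$ is the product of the symmetric powers of $E$ given by the blocks of equal nonzero parts, and $\cM_\mu$ is the descent of $\boxtimes_i\cM_{\mu_i}$. For any $\nu\in\N^J$, the bundle $\cM_\nu$ pulls back to $Y_J$ and is generated by $Q_\nu$. On $Y_J$, the bundles $\cM_{\omega_j}$, $j\in J$, are nef with ample product, and the numerical class of $\cM_\nu$ is linear in $\nu$.

Consider the sets $\mu+\N^J$ with $J$ contained in the support of $\mu$. Finitely many of them cover $\N^n$. We show by induction on $|J|$ that the part of $I$ with degrees in such a set lies in a finitely generated subideal. This is clear for $J=\varnothing$.

Let $\mathcal F$ be the direct image of $\cM_\mu$ on $Y_J$ under the map induced by $z\mapsto z+q\mu$. Then $Q_{\mu+\nu}=H^0(\mathcal F\otimes\cM_\nu)$ for $\nu\in\N^J$. The space $I_{\mu+\nu}$ generates a subsheaf $\mathcal I_\nu\otimes\cM_\nu$. The subsheaves $\mathcal I_\nu\subset\mathcal F$ increase with $\nu$, so they equal a fixed $\mathcal I$ for $\nu\ge\nu_0$.

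Apply Fujita's vanishing theorem \cite{F} (Serre vanishing holds uniformly under nef twists) to the kernel of $I_{\mu+\nu_0}\otimes\sO\to\mathcal I\otimes\cM_{\nu_0}$. When all coordinates of $\nu\in\N^J$ are large, it gives
\[
I_{\mu+\nu_0}Q_\nu=H^0(\mathcal I\otimes\cM_{\nu_0+\nu})\supset I_{\mu+\nu_0+\nu}.
\]
The remaining degrees in $\mu+\N^J$ form a finite union of sets of the same kind with smaller $J$, which completes the induction.
\end{proof}

\end{document}
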